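\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\jx}{\langle\xi\rangle}

\title{Generic localization and stable self-similar shear bands in adiabatic shear of temperature dependent fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fluid with stress $\sigma=e^{-\alpha\theta}v_x^n$ is known to admit self-similar localizing flows on the line. These have unbounded velocity, and each arises from a single initial state. We study the adiabatic flow between two plates moving at prescribed velocities. For all $\alpha,n>0$ we prove that generic smooth data localize on a nowhere dense set, and that suitable arbitrarily small smooth perturbations of uniform shear converge to self-similar shear bands. Each band carries a finite velocity jump, which selects its profile and its rate. Blow-up in finite time occurs for some data if and only if $n<1$. In that range self-similar band formation is stable under all small smooth perturbations, and for small $\alpha$ it is stable for every $n$.
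\end{abstract}

\maketitle

\section{Introduction}

In a fast shear flow the heat produced by dissipation has no time to diffuse. Hotter material is weaker, and the deformation may collapse into a thin layer, the shear band. A standard model of this mechanism is
\begin{equation}\label{model}
v_t=\sigma_x,\qquad \theta_t=\sigma v_x,\qquad \sigma=e^{-\alpha\theta}v_x^n,\qquad \alpha,n>0,
\end{equation}
for the velocity $v$, the temperature $\theta$ and the stress $\sigma$. We write $u=v_x$ and impose
\begin{equation}\label{bc}
v(0,t)=0,\qquad v(1,t)=1,\qquad \theta_x(0,t)=\theta_x(1,t)=0 .
\end{equation}
The uniform shear $v=x$, $\theta=\frac1\alpha\log(\alpha t+c_0)$ solves this problem and is linearly unstable \cite{KOT}.

For power law viscosities with weak softening, uniform shear attracts all solutions \cite{DH,T86}. For strong softening, Tzavaras \cite{T87} obtained blow-up driven by stress boundary conditions. Bertsch, Peletier and Verduyn Lunel \cite{BPV} obtained asymptotic localization from large perturbations, assuming global existence. Computations and asymptotics show stress collapse and very fast band formation \cite{WW,EF,ELW}. The recent blow-up theorem of Winkler \cite{W} concerns a different mechanism, with viscosity increasing in the temperature.

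Katsaounis, Olivier and Tzavaras \cite{KOT} constructed, for each $\lambda>0$, self-similar solutions of \eqref{model} on the line whose width decays like $t^{-\lambda/\alpha}$. The construction was extended to other constitutive laws in \cite{KLT,LT,LKT}. The solutions of \cite{KOT} have $u\sim1/|x|$, so their velocity is unbounded. It is not shown there that they attract other solutions, and nothing selects $\lambda$. The stability of self-similar localization is posed as an open problem in \cite{LKT}. We address two questions:
\begin{enumerate}
\item[(i)] What does a typical solution of \eqref{model}, \eqref{bc} do?
\item[(ii)] Do self-similar bands emerge from small perturbations of uniform shear, and are they stable?
\end{enumerate}

The answers obtained here are the following.
\begin{enumerate}
\item[(a)] For all $\alpha,n>0$ and generic smooth data, the temperature diverges on a nonempty, closed, nowhere dense set and stays locally bounded elsewhere. If $n\ge1$, every solution is global (Theorem \ref{generic}).

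\item[(b)] For all $\alpha,n>0$ there are data, arbitrarily close to uniform shear in $C^\infty$, whose solutions converge to self-similar bands (Theorem \ref{main}). The velocity develops a jump $J$ across each band. The profile depends only on $n$ and $\alpha J^2$, and the width $\ell$ obeys
\begin{equation}\label{rates}
\ell=(T-t)^{\frac1{1-\gamma}+o(1)}\quad\text{if }\gamma<1,\qquad
\ell=t^{-\frac1{\gamma-1}+o(1)}\quad\text{if }\gamma>1,
\end{equation}
where, for small $\alpha J^2$,
\begin{equation}\label{gamma}
\gamma=n+\frac{1+n}{2\pi^2n}\,\alpha J^2\,(1+o(1)).
\end{equation}

\item[(c)] Self-similar bands form for open sets of data, without any symmetry, if $n<1$ and $\alpha$ is arbitrary, or if $n$ is arbitrary and $\alpha$ is small.

\item[(d)] Finite-time blow-up is possible exactly when $n<1$. It need not be generic in that range: for certain $n<1$ an open set of data localizes in infinite time (Corollary \ref{cor}).
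\end{enumerate}

The proofs rest on a quantity, $B$ in \eqref{defs}, that decreases in time at every point. It measures how inertia flattens the temperature profile, and this flattening produces the correction in \eqref{gamma}. Several other ideas are borrowed. Integrating the energy equation pointwise in $x$ is the basis of the inertia-free analysis of Molinari and Clifton \cite{MC}. The dissipation identity \eqref{diss} is of the kind used in \cite{DH}. The one-sided bound on $\sigma_t/\sigma$ follows the pattern of Aronson and B\'enilan \cite{AB}. Deducing asymptotics from a Liouville theorem is familiar from the work of Merle and Zaag \cite{MZ}.

Section \ref{s2} describes the problem and its basic identities, and section \ref{s3} proves (a). Section \ref{s4} shows that a well formed band keeps its shape. Section \ref{s5} proves its convergence to a self-similar profile. Section \ref{s6} contains the main theorem.

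\section{Description of the problem -- Basic identities}\label{s2}

\subsection{Data and solutions}
We call $(v_0,\theta_0)$ \emph{admissible} if $v_0(0)=0$, $v_0(1)=1$, $u_0=v_0'>0$, and $u_0,\theta_0$ extend to smooth even $2$-periodic functions. Admissible data form a Baire space in the $C^\infty$ topology, which is used unless we say otherwise. By reflection, the problem is posed on a circle.

Set $m=1/n$ and $z=e^{-\alpha\theta/n}$, and take $\alpha t/(2n)$ as the time. Then \eqref{model} becomes
\begin{equation}\label{S}
\e v_t=\sigma_x,\qquad z_t=-2\sigma^{m+1},\qquad zu=\sigma^m, \tag{S$_\e$}
\end{equation}
with $\e=\alpha/(2n)$. For constants $\ell,\beta,\zeta>0$, the change of units
\begin{equation}\label{scale}
x=\ell x',\quad u=\frac\beta\ell u',\quad z=\zeta z',\quad \sigma=\Big(\frac{\zeta\beta}\ell\Big)^n\sigma',\quad t=\zeta\Big(\frac{\zeta\beta}{\ell}\Big)^{-1-n}t'
\end{equation}
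replaces $\e$ by $\e\beta^2$. Thus $\e$ is small for a band with a small velocity jump, whatever the value of $\alpha$.

The stress satisfies
\begin{equation}\label{par}
\e m\,\sigma_t=z\sigma^{1-m}\sigma_{xx}-2\e\,\sigma^{m+2}/z .
\end{equation}
We use the standard H\"older, $W^{2,1}_p$ and Schauder estimates for uniformly parabolic equations \cite{L}. They give a unique smooth solution on a maximal interval $[0,T)$, depending continuously on the data on compact time intervals. By the maximum principle, $\max_x\sigma$ is nonincreasing. If $T<\infty$ and $z$ stayed bounded below, then \eqref{par} would bound $\sigma$ below and the same estimates would continue the solution. Hence
\begin{equation}\label{cont}
T<\infty\quad\Longrightarrow\quad \min_x z(x,t)\to0\ \text{ as }t\to T .
\end{equation}

\subsection{Pointwise identities}
Define
\begin{equation}\label{defs}
p=2\sigma u=-\frac{z_t}z,\qquad h=\frac{\sigma_t}\sigma,\qquad y=\frac{\sigma_x}\sigma,\qquad B=z_{xx}+(m+1)\e zu^2 .
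\end{equation}
From \eqref{S} we have
\begin{equation}\label{sxx}
\sigma_{xx}=\e u_t=\e u(mh+p).
\end{equation}
Consequently $z_{xxt}=-2(m+1)\e zuu_t+m(m+1)z_ty^2$, which gives the key identity
\begin{equation}\label{Bt}
B_t=(m+1)\,z_t\,(\e u^2+my^2)<0 .
\end{equation}
Differentiating it, with $u_x=u(my-z_x/z)$ and $y_x=\e u_t/\sigma-y^2$, we get
\begin{equation}\label{Bxt}
|B_{xt}|\le C|z_t|\Big(|y|+\frac{|z_x|}z\Big)(\e u^2+y^2)+C\e\,\sigma^m|y|\,|u_t| .
\end{equation}
Differentiating \eqref{sxx} in $t$ and in $x$ gives
\begin{align}
mh_t&=\frac\sigma{\e u}(h_{xx}+2yh_x)-m(m-1)h^2-3mhp-2p^2,\label{heq}\\
my_t&=\Big(\frac\sigma{\e u}(y_x+y^2)\Big)_x-p\Big((m+1)y-\frac{z_x}z\Big).\label{yeq}
\end{align}
By \eqref{heq}, the inequality $h\le0$ is preserved in time. If $n<1$, then $\max_xh_+$ is nonincreasing.

\subsection{Hot set and self-similar bands}
The \emph{hot set} of a solution of \eqref{model}, \eqref{bc} is
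$$\cH=\{x\in[0,1]:\ \theta(x,t)\to\infty\text{ as }t\to T\}.$$
We say that the solution \emph{forms a self-similar band with jump $J>0$ at $x_*$} if the following hold.
\begin{itemize}
\item The point $x_*$ is isolated in $\cH$. In a punctured neighborhood of $x_*$, the velocity converges as $t\to T$ to a function with one-sided limits $\bar v\pm J/2$ at $x_*$.
\item There is a width $\ell(t)\to0$ such that, at $x=x_*+\ell(t)\xi$ and locally uniformly in $\xi$,
$$v\to\bar v+\frac J\pi V(\xi),\quad \ell u\to\frac J\pi V'(\xi),\quad \frac{\sigma}{\sigma(x_*,t)}\to\frac{\Sigma(\xi)}{\Sigma(0)},\quad \theta-\theta(x_*,t)\to-\frac n\alpha\log Z(\xi).$$
\item For $\e=\alpha J^2/(2\pi^2n)$ and some constants $\lambda,\mu>0$, the profile satisfies
\begin{equation}\label{profile}
\Sigma'=\e\mu\xi V',\quad \mu\xi Z'-\lambda Z=-2\Sigma^{m+1},\quad ZV'=\Sigma^m,\quad Z(0)=1,\quad V(\pm\infty)=\pm\tfrac\pi2 .
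\end{equation}
\end{itemize}
The \emph{exponent} of the band is $\gamma=n(\lambda/\mu-1)$. If $\gamma>1$, the profile generates an exact solution on the line of the form considered in \cite{KOT}, but with integrable strain rate.

\section{Global existence and generic localization}\label{s3}

\begin{theorem}\label{generic}
Let $\alpha,n>0$.
\begin{enumerate}
\item[(i)] If $n\ge1$, then $T=\infty$ for all admissible data.
\item[(ii)] The set $\cH$ is always closed and nonempty, and $\theta$ is locally bounded off $\cH$, uniformly in time. If $T=\infty$, then $u\to0$ locally uniformly off $\cH$.
\item[(iii)] For a residual set of admissible data, $\cH$ is nowhere dense.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} By \eqref{Bt}, $B\le C$. At a spatial minimum of $z$ we have $z_{xx}\ge0$, hence $zu^2\le C$ and
$$-z_t=2(zu)^{1+n}\le Cz^{(1+n)/2}.$$
For $n\ge1$ the minimum of $z$ therefore cannot vanish in finite time, and \eqref{cont} gives (i).

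\emph{Step 2.} For the rest of the proof we use the time of \eqref{model}, so that $z_t=-a\sigma^{m+1}$ with $a=\alpha/n$. The dissipation $Q=\int_0^1\sigma u\,dx=\frac d{dt}\int_0^1\theta\,dx$ satisfies
\begin{equation}\label{diss}
Q'=-(n+1)\int_0^1\sigma_x^2\,dx-\alpha\int_0^1(\sigma u)^2dx\le-\alpha Q^2 .
\end{equation}
Since $Q$ is an average of $\sigma$, we have $\max_x\sigma\le Q+\|\sigma_x\|_{L^2}$. Apply this at a time in $[t,t']$ at which $\|\sigma_x\|_{L^2}^2\le Q(t)/(t'-t)$. This gives
\begin{equation}\label{smax}
\max_x\sigma(x,t')\le Q(t)+\sqrt{Q(t)/(t'-t)} .
\end{equation}
In particular $\sigma\to0$ uniformly if $T=\infty$.

Since $z_{xx}\le B\le C$ on the circle, $z(\cdot,t)$ is uniformly Lipschitz. It therefore decreases uniformly to a continuous function, whose zero set is $\cH$. This set is nonempty, by \eqref{cont} if $T<\infty$ and by $\int_0^1\sigma^m/z\,dx=1$ if $T=\infty$. As $u=\sigma^m/z$, (ii) follows.

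\emph{Step 3.} Suppose that $\cH$ contains an open interval $I$. In this step constants depend only on $\alpha$, $n$, $|I|$, $\|\theta_0\|_\infty$ and $\|\log\sigma_0\|_\infty$. Since $\int\theta\,dx\to\infty$, we have $T=\infty$. Define $t_j$ by $\int_0^{t_j}Q\,dt=j$, and put $Q_j=Q(t_j)$. By \eqref{diss} and \eqref{smax},
$$Q_{j+1}\le e^{-\alpha}Q_j,\qquad Q_j^{-1}\le t_{j+1}-t_j\le Q_{j+1}^{-1},\qquad \sigma\le2Q_j\ \text{ for }t\ge t_{j+1}.$$
The identities $\frac d{dt}\int(\theta+\frac12v^2)\,dx=\sigma(1,t)$ and $v_t=\sigma_x$, together with $0\le v\le1$, give
$$\Big|\int_t^{t'}(\sigma(x,\cdot)-Q)\,dt\Big|\le\tfrac32\qquad\text{for all }x,t,t'.$$
Now $z(x,t)\ge a\int_t^\infty\sigma^{m+1}dt$, with equality on $I$. H\"older's inequality on $[t_j,t_{j+2}]$ gives the first of the bounds
$$z(\cdot,t_j)\ge cQ_{j+2}^m\ \text{ on }[0,1],\qquad z(\cdot,t_{j+1})\le CQ_j^m\ \text{ on }I,$$
and summing a geometric series gives the second. Since $\int_I(\theta(t_{j+4})-\theta(t_j))\,dx\le4$, we deduce $Q_{j+2}\le CQ_{j+3}$ and $Q_3\ge c$. Thus $Q_{j+1}\asymp Q_j$ for all $j$. It follows that $\sigma\le CQ$ and $z\ge cQ^m$ everywhere, and that $z\le CQ^m$ on $I$.

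At a spatial minimum of $\sigma$,
$$\partial_t\log(\sigma/Q)\ge Q\big(\alpha-C(\sigma/Q)^{m+1}\big).$$
Hence also $\sigma\ge cQ$.

\emph{Step 4.} On $I\times[t_j,t_{j+2}]$ use $Q_jt$ as the time and $\sigma/Q_j$, $z/Q_j^m$ as the unknowns. By Step 3, equation \eqref{par} is then uniformly parabolic, independently of $j$. On any $I'\Subset I$ we obtain a H\"older bound for $\sigma/Q_j$. The formula $z=a\int_t^\infty\sigma^{m+1}dt$ and the geometric decay of $Q_j$ transfer this bound to $z/Q_j^m$. The Schauder estimate then gives two more derivatives of $\sigma/Q_j$, and we iterate. Near $t=0$ these estimates require derivatives of $\sigma_0$, but none of $\theta_0$. Hence, for every $k$,
\begin{equation}\label{smooth}
\|\theta_0\|_{C^k(I')}\le C_k,
\end{equation}
where $C_k$ depends only on $\alpha,n,I,I'$, on $\|\theta_0\|_\infty$ and on finitely many norms of $\log\sigma_0$.

Given any admissible datum, add $N^{-k-1}\cos N\pi x$ to $\theta_0$, and multiply $\sigma_0$ by the constant that restores $\int u_0\,dx=1$. As $N\to\infty$ the perturbation tends to zero in $C^k$ and all norms of $\log\sigma_0$ stay bounded, while $\|\theta_0\|_{C^{k+2}(I')}\to\infty$. For large $N$, the perturbed datum and a neighborhood of it violate \eqref{smooth} with $k+2$ in place of $k$. So the data with $I\subset\cH$ form a nowhere dense set. Taking the union over rational intervals proves (iii).
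\end{proof}

\section{Band formation -- Part I}\label{s4}

For $\e=0$, system \eqref{S} has the solution
$$z=\ell^2+x^2,\qquad \sigma=\ell^n,\qquad u=\frac{\ell}{\ell^2+x^2},\qquad \dot\ell=-\ell^n .$$
We show that, for small $\e$, a solution that starts near it keeps this shape for its whole life.

Let $\e,\eta>0$ be small, and put
$$M=\e^{-1/4},\qquad \omega=\e^{5/9},\qquad I=[-L,L],\qquad \e^{-3/5}\le L\le\e^{-2}.$$
Consider a smooth solution of \eqref{S} on $I\times[0,t_1)$, with $\sigma,z>0$, such that:
\begin{itemize}
\item[(H1)] At $t=0$ we have $|\sigma-1|<\eta$ and $z>(1-\eta)(1+x^2)$ on $I$, $|B_x|<\e^{3/5}$ for $|x|\le2M$, and $|z-1|+|z_x|+|z_{xx}-2|<\eta$ at $x=0$.
\item[(H2)] $|\int_Iu\,dx-\pi|<\eta$ for $0\le t<t_1$.
\end{itemize}
We assume in addition one of the following.
\begin{itemize}
\item[] \emph{Case 1:} $h\le0$ and $\sigma_x(\pm L,t)=0$.
\item[] \emph{Case 2:} $n<1$, $h\le1$ and $t_1\le2/(1-n)$. No boundary condition is imposed.
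\end{itemize}
Below, $o(1)$ tends to zero as $\e+\eta\to0$, uniformly in all other variables, and $c,C$ depend only on $n$. In Case 1 all estimates are locally uniform in $n\in(0,\infty)$.

Let $x_0(t)$ be the curve of nondegenerate local minima of $z$ that starts near $0$. Define
$$\zeta=z,\quad A=\tfrac12B,\quad \varsigma=\sigma,\quad p_0=p,\quad \ell=(\zeta/A)^{1/2},\quad \beta=\ell u\qquad\text{at }(x_0(t),t).$$
Put $\Gamma=A^n\ell^{n-1}$, and call $\mathcal C(t)=\{|x-x_0(t)|\le M\ell(t)\}$ the \emph{core}.

\begin{proposition}\label{band}
If $\e+\eta$ is small, then $x_0(t)$ exists on $[0,t_1)$, $\beta=1+o(1)$, and \eqref{boot}--\eqref{harnack} below hold.

If moreover $t_1=\infty$ or $\inf z=0$, then $\ell\to0$ and $x_0\to x_*$ as $t\to t_1$. Away from $x_*$, the function $z$ is bounded below, and $v$ converges to a function with a jump $J=\pi+o(1)$ at $x_*$. In Case 1 this function is constant on each side of $x_*$, and $\sigma\to0$ uniformly.
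\end{proposition}

\begin{proof}
Fix $\eta_0>0$ with $(1+2\eta_0)^2<1+n$ and $(m+1)(1-\eta_0)^2>m$. We assume that on an interval $[0,t']$
\begin{equation}\label{boot}
|\beta-1|\le\eta_0,\qquad\text{and}\qquad |y|\le\omega/\ell,\quad |B_x|\le\omega A/\ell\quad\text{in }\mathcal C(t),
\end{equation}
and we improve all three bounds.

Every positive function $\sigma$ on $I$ satisfies
\begin{equation}\label{elem}
|\sigma_x(x)|\le\frac{2\sigma(x)}L+\int_I(\sigma_{xx})_+\,dx\qquad\text{for }|x|\le L/2,
\end{equation}
since otherwise it would vanish within distance $L/2$ of $x$. At $t=0$ the right side is $O(\e^{3/5})$ by \eqref{sxx}. Also $x_0=o(1)$ and $\zeta,A,\ell,\beta=1+o(1)$ at $t=0$. So \eqref{boot} holds strictly at the initial time.

\emph{Step 1. The core.} Since $M\omega\to0$, we have $\sigma=(1+o(1))\varsigma$ and $B=(2+o(1))A$ in $\mathcal C(t)$. Wherever $z\ge\zeta/2$ in the core, $\e zu^2=\e\sigma^{2m}/z\le C\e A$. By continuity in $x$, it follows that throughout $\mathcal C(t)$
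\begin{equation}\label{core}
z_{xx}=(2+o(1))A,\qquad u=\frac{(1+o(1))\,\beta\ell}{\ell^2+(x-x_0)^2},\qquad \frac{|z_x|}z\le\frac C\ell .
\end{equation}
Note that $\varsigma=(\beta A\ell)^n$, $p_0=2\beta^{1+n}\Gamma$ and $\dot\zeta=-p_0\zeta$. From $z_{xt}=(m+1)yz_t$ we get $|\dot x_0|\le C\omega\ell p_0$. Since $\omega^2=o(\e)$, identity \eqref{Bt} gives
$$\dot A/A=-\tfrac12(m+1)\,\e\,(\beta^2+o(1))\,p_0 .$$
Therefore
\begin{equation}\label{ode}
-\frac{\dot\ell}\ell=(1+o(1))\beta^{1+n}\Gamma,\qquad m\e\le\frac{d\log A}{d\log\ell}\le C\e,\qquad |\dot x_0|\le C\omega|\dot\ell| .
\end{equation}
In particular the cores shrink with time, and $\int_t^{t'}\varsigma\,dt\le C\ell(t)$.

In Case 2, \eqref{ode} gives $\frac d{dt}\Gamma^{-1}=-(1-n+o(1))\beta^{1+n}$. Hence $\Gamma$ increases, and $t'-t\le C/\Gamma(t)$. Once $\beta=1+o(1)$ is known on $[0,t_1)$, this becomes
\begin{equation}\label{life}
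t_1-t\le\frac{1+o(1)}{(1-n)\Gamma(t)}\qquad\text{in Case 2.}
\end{equation}

\emph{Step 2. The temperature outside the core.} Put $x_*=x_0(t')$ and $r=|x-x_*|$. By \eqref{ode}, $|x_0(t)-x_*|\le C\omega\ell(t)$ for $t\le t'$. We claim that, for $r\ge\ell(t)$,
\begin{equation}\label{zfar}
\begin{gathered}
z\ge(1-o(1))Ar^2(r/\ell)^{m\e},\qquad z\ge cr^2(r/L)^{C\e},\\
B\le CA(r/\ell)^{C\e}\quad\text{if also }r\le1 .
\end{gathered}
\end{equation}
Let $t''$ be the last time in $[0,t]$ at which $r\le M\ell/2$, and set $t''=0$ if there is none. By \eqref{core} or (H1), we have $z(x,t'')\ge(1-o(1))A(t'')r^2$.

Suppose $t''<t$. Then $r\ge M\ell(t'')/2$, and the upper bound on $h$ gives $\sigma(x,\cdot)\le C\varsigma(t'')$ on $[t'',t]$. Moreover
$$\int_{t''}^t\sigma(x,\cdot)\,dt\le C(\ell(t'')+\e r).$$
In Case 2 this follows from $t-t''\le C/\Gamma(t'')$. In Case 1 it follows from $\sigma(x,t)-\sigma(x_*,t)=\e\int_{x_*}^xv_t\,dx$, because $v$ stays between its constant boundary values. Hence
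$$z(x,t'')-z(x,t)\le CA(t'')\ell(t'')(\ell(t'')+\e r)\le CM^{-1}A(t'')r^2 .$$

In all cases, therefore, $z(x,t)\ge(1-o(1))A(t'')r^2$. The first two claims now follow from the middle part of \eqref{ode}, since $1\le r/\ell(t'')\le CL$ and $L^\e\to1$. The third follows in the same way from $B(x,t)\le B(x,t'')$.

\emph{Step 3. A barrier for the stress.} Let
$$\rho=(1+n)\e,\qquad \sigma_1=\big((1+2\eta_0)A\ell\big)^n(r/\ell)^\rho .$$
In Case 1, put $\sigma_2=0$ and $\bar\sigma=\sigma_1$. In Case 2, choose $\nu>n$ with $(m+1)\nu<2$ and $(m-1)\nu<1$, and put
$$\sigma_2=C_1(r/L)^\nu,\qquad \bar\sigma^{m-1}=\sigma_1^{m-1}+\sigma_2^{m-1}.$$
Here $C_1$ is so large that $\sigma<\sigma_2$ at $x=\pm L$. This is possible because $\sigma\le2e^{t_1}$. We claim that
\begin{equation}\label{barrier}
\sigma<\bar\sigma\qquad\text{for }r\ge\ell(t).
\end{equation}

This holds at $t=0$ and on $r=\ell(t)$. A first contact cannot occur at $x=\pm L$; in Case 1 the reason is that $\sigma_x=0$ there, while $\partial_r\bar\sigma>0$. In Case 2, with $w=(\sigma_2/\bar\sigma)^{m-1}$, a computation gives
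$$-\frac{r^2\bar\sigma_{xx}}{\bar\sigma}=(1-w)\rho(1-\rho)+w\nu(1-\nu)-(m-2)w(1-w)(\nu-\rho)^2\ge\rho(1-\rho).$$
The last inequality holds for small $\e$ because $\nu\max(1,m-1)<1$. In Case 1 the left side equals $\rho(1-\rho)$.

At an interior first contact, \eqref{par} would thus give
$$\rho(1-\rho)\frac z{r^2}\le-\e m\,\bar\sigma^{m-2}\bar\sigma_t=-\e m\,\sigma_1^{m-1}\partial_t\log\sigma_1 .$$
By \eqref{ode}, the right side equals
$$(1+o(1))\,\e\,\beta^{1+n}(1+2\eta_0)^{1-n}A(r/\ell)^{(m-1)\rho}.$$
Since $(m-1)\rho\le m\e$, the first bound in \eqref{zfar} yields $1+n\le(1+2\eta_0)^2+o(1)$. This contradicts the choice of $\eta_0$ and proves \eqref{barrier}.

\emph{Step 4. Improvement for $\beta$ and $y$.} By \eqref{zfar} and \eqref{barrier}, there is $\nu'>0$ such that
\begin{equation}\label{tail}
u\le C\ell^{1/2}r^{-3/2}+CL^{-1}r^{-1}(r/L)^{\nu'}\qquad\text{for }r\ge\ell .
\end{equation}
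The second term is absent in Case 1. In Case 2 it comes from $\sigma_2^m/z$, and $\nu'>0$ because $m\nu>1$. Together with \eqref{core}, this gives $\int_Iu\,dx=\pi\beta+o(1)$. So (H2) implies $\beta=1+o(1)$.

Next, $p=2\sigma^{m+1}/z\le Cp_0$ on $I$. Indeed, for $r\ge\ell$ the contribution of $\sigma_1$ is at most $Cp_0$. That of $\sigma_2$ is at most $C\ell^{(m+1)\nu-2-C\e}$, whereas $p_0\ge c\ell^{n-1+C\e}$ and $(m+1)\nu-2>n-1$. Since also $h\le Cp_0$, equations \eqref{sxx} and \eqref{elem} give
\begin{equation}\label{harnack}
u_t\le Cp_0u\ \text{ on }I,\qquad |\sigma_x|\le2\sigma/L+C\e p_0\ \text{ for }|x|\le L/2 .
\end{equation}
As $p_0\asymp\varsigma/\ell$, we obtain $|y|\le C\e^{3/5}/\ell$ in the core.

\emph{Step 5. Improvement for $B_x$.} A point of $\mathcal C(t)$ belongs to all earlier cores. There, \eqref{Bxt} and \eqref{harnack} give
$$|B_{xt}|\le C\e A\,(p_0/\ell+|u_t|),\qquad |u_t|\le Cp_0/\ell-u_t .$$
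By \eqref{ode}, $\int_0^tAp_0\ell^{-1}dt\le CA(t)/\ell(t)$. Since $A$ decreases, $-\int_0^tAu_t\,dt\le A(0)u(x,0)\le C$. Finally, $A/\ell\ge c$. Hence $|B_x|\le C\e^{3/5}A/\ell$ in the core.

Since $\e^{3/5}=o(\omega)$, all bounds in \eqref{boot} are improved. They therefore hold on $[0,t_1)$.

\emph{Step 6. The limit.} If $t_1=\infty$ or $\inf z=0$, then $\ell\to0$ by \eqref{ode} and \eqref{zfar}, and $x_0$ converges. Letting $t'\to t_1$, we may take its limit as $x_*$ in all the estimates. By \eqref{zfar}, $z$ is bounded below away from $x_*$.

In Case 1, \eqref{barrier} shows that $\sigma\to0$ uniformly. By \eqref{tail}, $v$ tends to its boundary value on each side of $x_*$. In Case 2, $t_1$ is finite, $\sigma$ is bounded, and $u$ is bounded away from $x_*$. Then $\e v_t=\sigma_x$ shows that $v$ converges there.

Let $v_\pm$ be the one-sided limits at $x_*$ of the limiting velocity. Integrate \eqref{tail} from $K\ell$ to $r$, and let first $t\to t_1$ and then $r\to0$. This gives
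\begin{equation}\label{jump}
\limsup_{t\to t_1}|v(x_*\pm K\ell,t)-v_\pm|\le CK^{-1/2}\qquad\text{for }K\ge1 .
\end{equation}
With \eqref{core}, we conclude that $J=v_+-v_-=\pi+o(1)$.
\end{proof}

\section{The renormalized problem}\label{s5}

Assume that $\ell\to0$ in Proposition \ref{band}. Using \eqref{scale} and adding a constant to $v$, we arrange that $v_\pm=\pm\pi/2$. This multiplies $\e$ by $(J/\pi)^2=1+o(1)$, and we keep the name $\e$. In terms of the jump $J$ of the original solution of \eqref{model}, we now have $\e=\alpha J^2/(2\pi^2n)$.

We redefine $\ell$ and $\Gamma$, changing them by factors $1+o(1)$, through
$$\ell^2=2z(x_*,t)/B(x_*,t),\qquad \Gamma^m\ell^{m+1}=z(x_*,t).$$
Put $\xi=(x-x_*)/\ell$ and $ds=\Gamma\,dt$. By \eqref{ode}, $s\to\infty$ as $t\to t_1$. Set
$$v=V,\qquad u=U/\ell,\qquad \sigma=\Gamma\ell\,\Sigma,\qquad z=z(x_*,t)Z,\qquad \cB=Z_{\xi\xi}+(m+1)\e ZU^2 .$$
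With $\mu=-\partial_s\log\ell$ and $\lambda=-\partial_s\log z(x_*,t)$, we obtain $U=V_\xi=\Sigma^m/Z$ and
\begin{align}
\e(V_s+\mu\xi U)&=\Sigma_\xi,\label{rV}\\
Z_s+\mu\xi Z_\xi-\lambda Z&=-2\Sigma^{m+1},\label{rZ}\\
\cB_s+\mu\xi\cB_\xi-(\lambda-2\mu)\cB&=-2(m+1)F,\qquad F=\e\Sigma^{m+1}U^2+m\Sigma^{m-1}\Sigma_\xi^2 .\label{rB}
\end{align}
The normalizations $Z(0,s)=1$ and $\cB(0,s)=2$ give
\begin{equation}\label{mod}
\lambda=2\Sigma(0,s)^{m+1},\qquad \lambda-2\mu=(m+1)F(0,s).
\end{equation}
Equation \eqref{par} becomes
\begin{equation}\label{rS}
\e m(\Sigma_s+\mu\xi\Sigma_\xi)+\e(\mu-\lambda+2\Sigma U)\Sigma=Z\Sigma^{1-m}\Sigma_{\xi\xi}.
\end{equation}

\begin{theorem}\label{conv}
If $\e+\eta$ is small, then $(V,U,\Sigma,Z,\lambda,\mu)$ converges as $s\to\infty$, locally uniformly in $\xi$, to a solution of \eqref{profile}. The limit depends only on $n$ and $\e$. It has $V$ odd and $\Sigma,Z$ even, and
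$$\gamma=n+(1+n)\e(1+o(1)).$$
\end{theorem}

We first pass to limits that are defined for all $s\in\R$. Write $\jx=(1+\xi^2)^{1/2}$.

\begin{lemma}\label{limits}
For any $s_k\to\infty$, a subsequence of the translates by $s_k$ converges locally uniformly on $\R^2$ to a solution of \eqref{rV}--\eqref{rS} with the same normalizations. The limit satisfies $V(\pm\infty,s)=\pm\pi/2$ and
\begin{equation}\label{E1}
\tfrac12\le\Sigma\le C\jx^{C\e},\qquad Z\ge c\jx^2\max(1,\Sigma^{m-1}),\qquad Z+\jx|Z_\xi|\le C\jx^{2+C\e}.
\end{equation}
For every fixed $K$, it also satisfies
\begin{equation}\label{E2}
\sup_s\big(\|\Sigma-1\|_{C^1[-K,K]}+\|Z-1-\xi^2\|_{C^{2,1}[-K,K]}\big)=o(1).
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{E2} follows from \eqref{boot} and \eqref{core}. It gives $\lambda=2+o(1)$ and $\mu=1+o(1)$.

By \eqref{zfar}, $Z\ge c\jx^2$ and $Z_{\xi\xi}\le C\jx^{C\e}$. Since $Z>0$, the last bound in \eqref{E1} follows. By \eqref{barrier} and \eqref{harnack}, $\Sigma$ and $\Sigma_\xi$ are locally bounded for large $s$. Then $Z_s$, $V_s$ and $U_\xi$ are locally bounded as well, which gives compactness. The values $V(\pm\infty,s)$ follow from \eqref{jump}.

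For bounded $\xi$ we have $\sigma_2/\varsigma\to0$, because $\nu>n$. So the limit satisfies $\Sigma\le C\jx^\rho$. Also $h_+/\Gamma\to0$, so \eqref{sxx} gives, in the limit,
$$\Sigma_{\xi\xi}\le2\e\Sigma U^2\le C\e\jx^{-3}.$$
As $\Sigma\ge0$ on the whole line, this forces $\pm\Sigma_\xi\ge-C\e\jx^{-2}$ for $\pm\xi>0$. Hence $\Sigma\ge\frac12$. The bound $Z\ge c\jx^2\Sigma^{m-1}$ now follows from \eqref{zfar} and $(m-1)\rho\le m\e$.

Finally, \eqref{rS} is locally uniformly parabolic. So $\Sigma_\xi$ converges locally uniformly, and hence so does $\mu$.
\end{proof}

\begin{lemma}\label{liouville}
If $\e+\eta$ is small, then for given $n$ and $\e$ there is at most one solution on $\R^2$ with the properties listed in Lemma \ref{limits}.
\end{lemma}

\begin{proof}
Take two such solutions, mark the second by a tilde, and denote differences by $\delta$. Put $W=\delta V$, $D=\delta\Sigma$, $E=\delta Z$, and
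$$d^2=\sup_s\int_\R E^2\jx^{-11/2}d\xi,\qquad d'=\sup_s\big(|\delta\lambda|+|\delta\mu|\big).$$
Both quantities are finite.

\emph{Step 1. An energy estimate.} We have $W_\xi=GD-HE$. Here $G$ is the difference quotient $\delta(\Sigma^m)/D$ divided by $\max(Z,\tilde Z)$, and $H$ is one of $\Sigma^m/(Z\tilde Z)$ and $\tilde\Sigma^m/(Z\tilde Z)$. By \eqref{E1},
$$c\jx^{-2-C\e}\le G\le C\jx^{-2},\qquad 0<H\le C\jx^{-4+C\e}.$$
The two velocities have the same limits at infinity, so $|W|\le C\jx^{-1+C\e}$. Hardy's inequality gives
$$\int W^2\le4\int\xi^2W_\xi^2\le C\int GD^2+Cd^2 .$$
Also $\int DW_\xi\ge\frac12\int GD^2-Cd^2$. By \eqref{rV},
\begin{equation}\label{Weq}
\e(W_s+\mu\xi W_\xi+\delta\mu\,\xi\tilde U)=D_\xi .
\end{equation}
Multiply by $W$ and integrate. Since $\xi\tilde U$ is bounded in $L^2$, for small $\e$ we obtain
$$\e\frac d{ds}\int W^2+c\int W^2+c\int GD^2\le C(d+\e d')^2 .$$
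As $\int W^2$ is bounded for $s\in\R$, it follows that
\begin{equation}\label{energy}
\sup_s\Big(\int W^2d\xi+\frac1\e\int_s^{s+\e}\!\!\int GD^2\,d\xi\,ds\Big)\le C(d+\e d')^2 .
\end{equation}

\emph{Step 2. Local bounds for $D$.} Fix $K\ge1$. In the time $\tau=s/\e$, equation \eqref{rS} is uniformly parabolic on $|\xi|\le3K$, with bounds independent of $\e$. The H\"older, $W^{2,1}_p$ and Schauder estimates, applied in turn, bound $\Sigma_{\xi\xi}$ and $\Sigma_\tau$ on $|\xi|\le2K$ for both solutions. On this interval, therefore,
$$D_\tau=b_2D_{\xi\xi}+b_1D_\xi+b_0D+g,\qquad |g|\le C_K(|E|+\e d').$$
The coefficient $b_2$ is Lipschitz and bounded below, and all the $b_i$ are bounded.

For such equations, the interior $L^q_\tau L^2_\xi$ estimate for $D_\tau$ and $D_{\xi\xi}$ \cite{K}, with $q>8$, and Sobolev embedding give
$$\|D(\cdot,\tau_0)\|_{C^{1,1/4}[-K,K]}\le C_K\Big(\|D\|_{L^2((-2K,2K)\times(\tau_0-1,\tau_0))}+\sup_\tau\|g\|_{L^2(-2K,2K)}\Big).$$
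By \eqref{energy}, the right side is at most $C_K(d+\e d')$. Taking $K=1$ and using \eqref{mod}, we get $d'\le C(d+\e d')$. Thus
\begin{equation}\label{Dloc}
d'\le Cd,\qquad \sup_s\|D\|_{C^{1,1/4}[-K,K]}\le C_Kd .
\end{equation}
In particular, the two solutions coincide if $d=0$.

\emph{Step 3. Local bounds for $E$.} Let $P=\delta\cB$, so that $P(0,s)=0$ and $|P|\le C_K|\xi|$ on $[-K,K]$. By \eqref{rB} and \eqref{mod},
$$P_s+\mu\xi P_\xi-(\lambda-2\mu)P=-2(m+1)\big(\delta F-\delta F(0,s)\big)-\delta\mu\,\xi\tilde\cB_\xi+\delta(\lambda-2\mu)(\tilde\cB-2).$$
By \eqref{E2} and \eqref{Dloc}, the right side is at most $C_K(d+\e d_K)|\xi|^{1/4}$ in absolute value, where $d_K=\sup_s\|E\|_{C^1[-K,K]}$.

Backward characteristics approach $\xi=0$ at the rate $\mu=1+o(1)$, while $\lambda-2\mu=o(1)$. Integrating along them from $s=-\infty$ gives
$$|P|\le C_K(d+\e d_K)|\xi|^{1/4}.$$
Now $E_{\xi\xi}=P+O(\e|E|+\e|D|)$, and $d_K\le C_K(d+\sup|E_{\xi\xi}|)$, the supremum being taken over $|\xi|\le K$. So, once $\e+\eta$ is small in terms of $K$,
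\begin{equation}\label{Eloc}
d_K\le C_Kd,\qquad |E_{\xi\xi}|\le C_Kd\,(|\xi|^{1/4}+\e)\quad\text{for }|\xi|\le K .
\end{equation}

\emph{Step 4. The tail of $E$.} By \eqref{rZ},
\begin{equation}\label{Eeq}
E_s+\mu\xi E_\xi-\lambda E=f:=-2\delta(\Sigma^{m+1})-\delta\mu\,\xi\tilde Z_\xi+\delta\lambda\,\tilde Z .
\end{equation}
The weight $\phi=\jx^{-21/4}$ satisfies $(\xi\phi)_\xi=-\frac{17}4\phi+\frac{21}4\jx^{-2}\phi$, and $\frac{17}4\mu-2\lambda=\frac14+o(1)$. By \eqref{E1}, $\int f^2\phi\le C\int GD^2+Cd^2$. Therefore
$$\frac d{ds}\int E^2\phi\le-\frac18\int E^2\phi+C\int GD^2+Cd^2 .$$
Since $\int E^2\phi$ is bounded, \eqref{energy} gives $\sup_s\int E^2\phi\le Cd^2$. Hence
\begin{equation}\label{tight}
\sup_s\int_{|\xi|>K}E^2\jx^{-11/2}d\xi\le CK^{-1/4}d^2 .
\end{equation}

\emph{Step 5. Conclusion.} Suppose that there are pairs with $d>0$ along a sequence on which $\e+\eta\to0$ and $n$ converges to a positive limit. Translate $s$ so that the integral defining $d^2$ exceeds $d^2/2$ at $s=0$. By \eqref{Dloc}--\eqref{Eeq}, a subsequence of $E/d$ converges locally uniformly to a function $\bar E$. By \eqref{tight}, $\bar E\not\equiv0$.

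We may also assume that $D/d$ converges locally weakly-$*$ to some $\bar D$. By \eqref{Weq} and \eqref{energy}, $\bar D_\xi=0$. Since $D/d$ is locally equi-Lipschitz in $\xi$, the functions $D(0,\cdot)/d$ also converge weakly to $\bar D(s)$. By \eqref{mod} and \eqref{E2}, $\delta(\lambda-2\mu)=o(d)$, and so
$$\delta\lambda/d\rightharpoonup2(m+1)\bar D,\qquad \delta\mu/d\rightharpoonup(m+1)\bar D .$$
It follows that
$$f/d\rightharpoonup(m+1)\bar D\,\big(-2-2\xi^2+2(1+\xi^2)\big)=0 .$$
Thus $\bar E_s+\xi\bar E_\xi-2\bar E=0$, that is, $\bar E=e^{2s}\Phi(\xi e^{-s})$ for some function $\Phi$.

We have $\Phi(0)=0$. By \eqref{Eloc}, $\bar E_\xi(0,s)=e^s\Phi'(0)$ is bounded, so $\Phi'(0)=0$. Again by \eqref{Eloc}, $|\Phi''(x)|\le C|xe^s|^{1/4}$ whenever $|xe^s|\le1$. Letting $s\to-\infty$ gives $\Phi''=0$. Hence $\bar E\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
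The properties in Lemma \ref{limits} are invariant under translation in $s$ and under the reflection $(\xi,V)\mapsto(-\xi,-V)$. By Lemma \ref{liouville}, all subsequential limits coincide, and they are stationary and symmetric. So the solution converges, and the limit solves \eqref{profile}. Since $\Sigma'(0)=0$, formula \eqref{mod} gives $\lambda/\mu-2=(m+1)\e(1+o(1))$. This is the stated expansion of $\gamma$.
\end{proof}

The convergence of $\lambda$ and $\mu$ also gives the rates. As $s\to\infty$,
$$\ell=e^{-(\mu+o(1))s},\qquad z(x_*,t)=\ell^{\lambda/\mu+o(1)},\qquad \Gamma=\ell^{\gamma-1+o(1)},\qquad \sigma(x_*,t)=\ell^{\gamma+o(1)} .$$
Integrating $dt=ds/\Gamma$ shows that $t_1<\infty$ if $\gamma<1$ and $t_1=\infty$ if $\gamma>1$, and proves \eqref{rates}.

\section{Band formation -- Part II}\label{s6}

Fix a smooth, even, $2\pi$-periodic function $\psi$ with $\psi(0)=0$, $\psi''(0)=2$ and $\psi(x)\ge x^2$ on $[-\pi,\pi]$. An example is $2(1-\cos x)(2-\cos x)$. In this section constants may also depend on $\psi$. For an integer $N\ge1$, let
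$$\e=\frac{\alpha}{2\pi^2nN^2},\qquad \exp(-\e^{-1/3})\le\kappa\le1 .$$
Consider the admissible data with constant initial stress and
\begin{equation}\label{data}
e^{-\alpha\theta_0(x)/n}=1+\kappa\,\psi(2\pi Nx-\pi).
\end{equation}

\begin{theorem}\label{main}
Let $\alpha,n>0$. There is $\e_0(n)>0$, locally uniform in $n$, such that the following hold for $\e\le\e_0(n)$.
\begin{enumerate}
\item[(i)] The solution of \eqref{model}, \eqref{bc}, \eqref{data} has $\cH=\{(j-\frac12)/N:1\le j\le N\}$. It forms a self-similar band with jump $1/N$ at each of these points. The stress tends to zero uniformly, and $v$ converges to a step function.
\item[(ii)] If $N=1$, the same conclusions hold for all admissible data in a neighborhood of \eqref{data}, with $\cH$ a single point.
\end{enumerate}
If $n<1$, then in addition:
\begin{enumerate}
\item[(iii)] There is $\e_1(n)>0$ such that, for $\e\le\e_1(n)$, all admissible data in a neighborhood of \eqref{data} blow up in finite time. Their hot set has between $1$ and $N$ points. At each of them a self-similar band forms, with jump $(1+o(1))/N$.
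\item[(iv)] The data that form exactly one self-similar band in finite time contain an open set that is dense among all admissible data in $W^{1,1}\times L^q$, for every $q<\infty$.
\end{enumerate}
For all these bands the profile depends only on $n$ and $\alpha J^2$, the exponent satisfies \eqref{gamma}, and the width satisfies \eqref{rates}.
\end{theorem}

\begin{proof}
By sections \ref{s4} and \ref{s5}, it suffices to bring the solutions into the setting of Proposition \ref{band}.

\emph{Step 1. Growth of the perturbation.} Use $2\pi N(x-\frac1{2N})$ as the space variable. By \eqref{scale}, we obtain an even solution of (S$_{\e/4}$) on $\R/2\pi\mathbb Z$. The mean of $u$ is $1$, and $z(\cdot,0)=1+\kappa\psi$. Since $\sigma(\cdot,0)$ is constant, $h<0$ initially, and so $h\le0$ always. Put
$$\zeta=z(0,t),\qquad \ell=(\zeta/\kappa)^{1/2},\qquad \ell_0=\e^{2/3}.$$
We claim that, as long as $\ell\ge\ell_0$,
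\begin{equation}\label{entry}
|z_{xx}-\kappa\psi''|\le\e^{1/2}\kappa,\qquad \operatorname{osc}_x\log\sigma\le1 .
\end{equation}

Assume \eqref{entry} on a time interval. Then, for $|x|\le\pi$,
$$z\asymp\zeta\Big(1+\frac{x^2}{\ell^2}\Big),\qquad \frac{|z_x|}z\le\frac C{\ell+\ell^2},\qquad u\asymp\frac{1+\ell^{-1}}{1+x^2/\ell^2},\qquad |z_t|\asymp|\dot\zeta| .$$
By \eqref{sxx} and $h\le0$, we have $y_x\le\e u^2/2$. Since $y$ is periodic and has a zero,
\begin{equation}\label{y1}
|y|\le C\e\int u^2dx\le C\e(1+\ell^{-1})\le C\e^{1/3}.
\end{equation}
This improves the second bound in \eqref{entry}. We also have
\begin{equation}\label{y2}
|y|\le C/(\ell+\ell^2).
\end{equation}
For $\ell\le1$ this follows from \eqref{y1}. For $\ell\ge1$, consider an extremum of $y$ at which $|y|\ge2|z_x|/z$. In \eqref{yeq} the term with $y_{xx}$ has the good sign. The rest of the first term is $O(\sigma|y|^3/\e)=O(\e\sigma|y|)$, and the last term damps $|y|$ by at least $c\sigma|y|$. Since $y=0$ initially and $\ell$ decreases, \eqref{y2} follows from the maximum principle.

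Multiplying \eqref{y1} and \eqref{y2} gives $y^2\le C\e\ell^{-2}$. We also have
$$|u^2-1|\le C\ell^{-2},\qquad z|u^2-1|\le C\kappa .$$
For $\ell\ge1$ these bounds follow from $\operatorname{osc}_x\log u\le C\ell^{-2}$, and for $\ell\le1$ from the size of $u$ and $z$. By \eqref{Bt},
$$\partial_t\Big[z_{xx}+\tfrac{(m+1)\e}4z(u^2-1)\Big]=(m+1)z_t\Big[\tfrac\e4(u^2-1)+my^2\Big]=O\big(\e\kappa|\dot\zeta|/\zeta\big).$$
Since $\log(\zeta(0)/\zeta)\le C\e^{-1/3}$, we get $|z_{xx}-\kappa\psi''|\le C\e^{2/3}\kappa$. This proves \eqref{entry}.

As $z\ge c\zeta$ and $-\dot\zeta\ge c\zeta^{1+n}$, the solution reaches a time $t_0$ at which $\ell=\ell_0$. On $[0,t_0]$, estimate \eqref{Bxt} gives
$$|B_{xt}|\le C\e\kappa\big(\ell_0^{-1}|\dot\zeta|/\zeta+|u_t|\big).$$
Since $u_t\le pu\le C\ell_0^{-1}|\dot\zeta|/\zeta$ and $u>0$, we have $\int_0^{t_0}|u_t|\,dt\le C\e^{-1/3}\ell_0^{-1}$. Initially $|B_x|\le C\kappa$, and therefore $|B_x|\le C\kappa$ at $t_0$ as well.

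\emph{Step 2. Proof of (i) and (ii).} Move the origin of time to $t_0$, and apply \eqref{scale} with $\ell=\ell_0$, $\beta=2$ and $\zeta=\zeta(t_0)$. We obtain \eqref{S} on one period $I=[-L,L]$, with $L=\pi\e^{-2/3}$ and $\int_Iu\,dx=\pi$. At the new initial time,
$$z=1+\ell_0^{-2}\psi(\ell_0x)+O(\e^{1/2}x^2),\qquad z_{xx}(0)=2+o(1),\qquad |B_x|\le C\e^{2/3}.$$
In particular $\int_Iz^{-1}dx=\pi+o(1)$. By \eqref{y1}, $\operatorname{osc}_x\log\sigma=o(1)$, so $\sigma=1+o(1)$. Thus (H1) and (H2) hold with $\eta=o(1)$, and we are in Case 1. By \eqref{cont}, either $T=\infty$ or $\inf z=0$. Proposition \ref{band} and Theorem \ref{conv} now give (i).

If $N=1$, then $I$ is the whole slab. So (H2) and the boundary condition of Case 1 hold for all admissible data. Condition (H1) at $t_0$ and the initial inequality $h<0$ persist under small perturbations. This proves (ii).

\emph{Step 3. Proof of (iii).} We may take $\eta\ge\e^{1/4}$. For the solution in (i), $\Gamma\to\infty$. Fix a time $t_2$ at which $\Gamma>2/\e$. For nearby data, in each of the $N$ cells, (H1) holds and $h\le0$. Moreover $|\int_Iu\,dx-\pi|\le\e$ up to time $t_2$, and $\Gamma(t_2)>1/\e$.

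Consider times $t_2\le t<\min(T,2/(1-n))$. As long as (H2) holds in a given cell, Case 2 applies there, and \eqref{life} gives $t-t_2\le C\e$. Let $\chi$ be a cutoff supported in $I$, equal to $1$ for $|x|\le L/2$, with $|\chi''|\le CL^{-2}$. Then
\begin{equation}\label{flux}
\Big|\frac d{dt}\int_I\chi u\,dx\Big|=\frac1\e\Big|\int_I\chi''\sigma\,dx\Big|\le\frac C{\e L},\qquad \int_I(1-\chi)u\,dx\le CL^{-1/2},
\end{equation}
where the second bound comes from \eqref{tail}. So the error in (H2) stays $O(L^{-1/2})=o(\eta)$, and (H2) never fails.

By \eqref{life}, $T<2/(1-n)$ in the rescaled time. By \eqref{cont}, $\inf z=0$ in at least one cell. Proposition \ref{band} and Theorem \ref{conv} apply in every such cell, and the other cells contain no point of $\cH$.

\emph{Step 4. Proof of (iv).} Take any admissible datum, and let $\chi_0\ge0$ be a cutoff in $(0,1)$ equal to $1$ near $\frac12$. Keep the initial stress $\sigma_0$, and replace $u_0$ by
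$$\tilde u_0=c_\ell\Big(u_0+\frac{\chi_0\,b\,\ell}{\ell^2+(x-\frac12)^2}\Big),\qquad \int_0^1\tilde u_0\,dx=1 .$$
This changes $\theta_0$ by $\frac n\alpha\log(\tilde u_0/u_0)$. If we take first $b$ and then $\ell$ small, the change in the data is small in $W^{1,1}\times L^q$.

Apply \eqref{scale} around $x=\frac12$, with this $\ell$, with $\beta=b/(1+\pi b)$, and with $\zeta$ chosen so that $\sigma'(0,0)=1$. In this step $\e=\alpha\beta^2/(2n)$, $L=\e^{-2}$ and $\eta=\e^{1/4}$. As $\ell\to0$, the rescaled data converge to $\sigma=1$, $z=1+x^2$ in $C^3(I)$. Hence (H1) holds.

In the original units, $h$ is initially bounded above independently of $\ell$, because $\tilde u_0\ge c$. This bound is preserved since $n<1$. The new unit of time is $O(\ell)$, so $h\le1$ after rescaling. Since $1/(\e L)=\e$, the bounds \eqref{flux} preserve (H2) for $t<2/(1-n)$. Thus Case 2 applies, and $T<2/(1-n)$.

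Outside $I$ we have $z\ge cL^2$ initially and $|z_t|\le C$, with constants independent of $b$ and $\ell$. So $z$ stays bounded below there if $b$ is small. Exactly one band forms. All the conditions used are open in the data, which proves (iv).
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For all $\alpha,n>0$, uniform shear is a limit in $C^\infty$ of data that form self-similar bands.
\item[(ii)] For every $\alpha>0$, some admissible datum blows up in finite time if and only if $n<1$. In that case every neighborhood of uniform shear contains an open set of such data.
\item[(iii)] If $\alpha$ is small and $1-\alpha/20\le n<1$, there is also an open set of data whose solutions are global and form a self-similar band as $t\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\kappa=\exp(-\e^{-1/3})$ and let $N\to\infty$. Then $\kappa N^k\to0$ for every $k$, so the data \eqref{data} converge to $v_0=x$, $\theta_0=0$. Adding a constant to $\theta_0$ only rescales time. Thus (i) and (ii) follow from Theorems \ref{main} and \ref{generic}.

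For (iii), use Theorem \ref{main}(ii), which is uniform for $n$ near $1$. Here $J=1$, and \eqref{gamma} gives
$$\gamma\ge1-\frac\alpha{20}+(1+o(1))\frac\alpha{\pi^2}>1 .\qedhere$$
\end{proof}

\section{Summary -- Conclusions}

For the adiabatic exponential model between two plates, localization is the generic behavior at all values of the parameters. Self-similar bands emerge from arbitrarily small smooth perturbations of uniform shear. Unlike the solutions of \cite{KOT}, they carry a finite velocity jump, and this jump selects the profile and the rate. Inertia raises the exponent from $n$ to the value \eqref{gamma}. For $n$ close to $1$, this can turn finite-time collapse into collapse in infinite time.

Some questions are not settled here. We do not prove that the nowhere dense hot set of a generic smooth solution consists of finitely many self-similar bands; the density in Theorem \ref{main}(iv) is in a weaker topology. Our convergence theorem requires $\alpha J^2$ to be small, so it says nothing about bands with a large jump or about the stability of the infinite-jump profiles of \cite{KOT}. Heat conduction is not treated.

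\end{document}
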